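\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\pp}{\partial_+}
\newcommand{\pn}{\partial_-}
\newcommand{\TT}{\mathbb{T}}

\begin{document}
\title{Stable shock-free sound and a sharp criterion for singularity formation for the non-isentropic Euler equations in a closed tube}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that an inviscid gas at rest in a closed tube can be nonlinearly stable in the class of smooth solutions. The gas is polytropic with $\gamma=3$, and its entropy profile belongs to a three-parameter family which contains profiles arbitrarily close to a constant. An explicit pointwise inequality, involving two derivatives of the data, implies that the solution is smooth for all time. It holds on a $C^2$ neighborhood of every rest state. The non-stationary solutions obtained in this way do not decay, and they contain compression at every time. If the variation of the entropy is below an absolute constant, the inequality is also necessary for global smoothness, whatever the size of the data.
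\end{abstract}

\section{Introduction}
We study a gas of total mass $L$ between two rigid walls. In the Lagrangian mass coordinate $x\in[0,L]$, its specific volume $\tau=\rho^{-1}$, velocity $u$, pressure $p$ and internal energy $e$ obey
\begin{gather}
\tau_t-u_x=0,\qquad u_t+p_x=0,\qquad (\tfrac12u^2+e)_t+(up)_x=0,\label{euler}\\
u(t,0)=u(t,L)=0.\label{wall}
\end{gather}
For a polytropic gas, $p=Ke^{S/c_v}\tau^{-\gamma}$ and $e=p\tau/(\gamma-1)$. In a classical solution the entropy $S=S(x)$ does not depend on time. Sound travels with speed $c=\sqrt{-p_\tau}$, and we write $\partial_\pm=\partial_t\pm c\,\partial_x$. A \emph{rest state} is a solution with $u=0$ and constant $p$.

When $S$ is constant, Lax's theorem \cite{Lax}, completed for large data in \cite{CPZ}, says that a singularity forms exactly when the data contain a compression. In a closed tube, this means that the rest states are the only global smooth solutions; see also \cite{KM}. For larger systems, John \cite{John} and Liu \cite{Liu} proved breakdown for small localized data. For \eqref{euler} with varying entropy, Chen \cite{Chen} called a solution forward (backward) compressive where $\pn p>0$ ($\pp p>0$). He derived Riccati equations for two gradient variables $y$ and $q$, and showed that sufficiently strong compression leads to blowup. His a priori assumptions on the density were removed in \cite{CYZ,CPZ,CCZ}. These criteria are sufficient but not necessary. Shock-free solutions with weak compression are constructed in \cite{CY,CCZ}, on the line, where waves can escape to infinity.

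Whether \emph{confined} sound has to break is a more delicate question. Weakly nonlinear models \cite{MRS,Pego} and computations \cite{SR,KR} suggest that reflection from the entropy profile can prevent shocks. For problem \eqref{euler}--\eqref{wall}, Temple and Young \cite{TY} give a construction of one-parameter families of small time-periodic solutions over non-resonant profiles. They leave stability open, and point out that it would require a knowledge of all solutions in which compression and rarefaction balance. To our knowledge, no open set of data with global smooth solutions was known for \eqref{euler}--\eqref{wall}, for any polytropic gas and any entropy profile.

We find such open sets, and for a family of profiles we determine all global smooth solutions. From now on $\gamma=3$, the exponent of a monatomic gas in one dimension. We describe the entropy by the positive function $Q(x)=(3Ke^{S/c_v})^{-1/4}$, assumed to be $C^\infty$, so that
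\[
p=\tfrac13Q^{-4}\rho^3,\qquad c=Q^{-2}\rho^2 .
\]
\emph{Smooth data} are pairs $(\tau,u)\in C^2[0,L]$ with $\tau>0$ which satisfy the compatibility conditions $u=p_x=(c^2u_x)_x=0$ at both walls. A \emph{smooth solution} is a $C^2$ solution with $\tau>0$. Put
\begin{equation}\label{yq}
\psi=\frac cQ,\qquad y=\rho u_x+\tfrac12Q\psi_x,\qquad q=\rho u_x-\tfrac12Q\psi_x,\qquad k=\frac{Q_x^2-2QQ_{xx}}{12}.
\end{equation}
Up to a constant factor, $y$ and $q$ are the variables of \cite{Chen}. The quantities which decide whether a shock forms contain one more derivative:
\begin{equation}\label{fg}
f=\tfrac23k\psi-Qy_x,\qquad g=\tfrac23k\psi+Qq_x .
\end{equation}

\begin{theorem}\label{T-ode}
Every smooth solution of \eqref{euler}--\eqref{wall} satisfies
\begin{equation}\label{odefg}
\pp f=(q-3y)f+\tfrac1{18}c^2Q_{xxx},\qquad
\pn g=(y-3q)g-\tfrac1{18}c^2Q_{xxx},
\end{equation}
and $f=g$ at both walls.
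\end{theorem}

This leads to the first of our two assumptions. The second is used only for finite-time blowup.

\medskip\noindent
\emph{Assumption 1: $Q$ is a polynomial of degree two, positive on $[0,L]$.}

\smallskip\noindent
\emph{Assumption 2: $L\max|Q_x|\le\delta\min Q$, where $\delta>0$ is the absolute constant fixed in Section \ref{S-finite}.}

\medskip\noindent
For example, $S=S_0-4c_v\ln(1+\varepsilon x^2)$ satisfies Assumption 1 for every $\varepsilon>0$, and Assumption 2 for small $\varepsilon$. Under Assumption 1 we denote by $\sigma=\pm1$ the sign of $Q_{xx}$.

\begin{definition}
Smooth data are \emph{subcritical} if $\sigma f\ge0$ and $\sigma g\ge0$ on $[0,L]$.
\end{definition}

In terms of $\theta=(3p)^{1/3}$, this is the inequality
\begin{equation}\label{crit}
2\,|(\rho u_x)_x|\le\tfrac19|Q_{xx}|Q^{-1/3}\theta^2-\sigma Q^{1/3}\big(Q^{1/3}(\theta^2)_x\big)_x ;
\end{equation}
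see \eqref{sumdiff} and \eqref{sumtheta}. If the initial pressure is constant, it reads $18Q|(\rho u_x)_x|\le|Q_{xx}|c$.

\begin{theorem}\label{T-global}
Let Assumption 1 hold. For subcritical data, the smooth solution exists and is subcritical for all $t\in\mathbb R$, and
\begin{equation}\label{bounds}
C^{-1}\le\rho\le C,\qquad |u_x|+|\tau_x|\le C .
\end{equation}
Here $C$ depends only on $Q$, $L$ and the length $\int_0^L\tau\,dx$ of the tube. Moreover:
\begin{itemize}
\item[(a)] All smooth data in some $C^2$ neighborhood of any rest state are subcritical.
\item[(b)] A subcritical solution which is not a rest state remains uniformly compressive:
\[
\inf_{t\in\mathbb R}\ \max_{x}\ \max\{\pp p,\pn p\}>0 .
\]
\end{itemize}
\end{theorem}

\begin{theorem}\label{T-stable}
Let Assumption 1 hold, and let $(\bar\tau,0)$ be a rest state. For every $\varepsilon>0$ there is $\varepsilon'>0$ with the following property. If the data are $C^\infty$, compatible to all orders, and within $\varepsilon'$ of $(\bar\tau,0)$ in $H^3(0,L)$, then the solution is $C^\infty$ and stays within $\varepsilon$ of $(\bar\tau,0)$ in $H^3(0,L)$ for all $t\in\mathbb R$.
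\end{theorem}

\begin{theorem}\label{T-sing}
Let Assumption 1 hold, and take smooth data, of any size, which are not subcritical.
\begin{itemize}
\item[(a)] Either the solution breaks down at a finite positive time, or $\|(\tau,u)(t)\|_{C^2}$ is unbounded on $t\ge0$.
\item[(b)] If Assumption 2 holds as well, then $|u_x|+|\tau_x|$ becomes unbounded at a finite positive time.
\end{itemize}
Thus, under Assumptions 1 and 2, the solution is smooth for all $t\ge0$ if and only if its data satisfy \eqref{crit}.
\end{theorem}

The last statement is a counterpart of Lax's criterion for a non-isentropic gas. The outcome is quite different from the isentropic one. An arbitrarily weak entropy gradient protects \emph{every} sufficiently small smooth sound wave forever, although both acoustic fields are genuinely nonlinear, there is no damping, and no energy leaves the tube. The topology matters: under Assumption 2, \eqref{crit} shows that there are data which blow up and are arbitrarily close to rest in $C^{1,a}$, for any $a<1$. By reflection in the walls, Theorem \ref{T-global} also gives space-periodic shock-free solutions on the line, with $u,p\in C^1$ and Lipschitz entropy.

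Two earlier ideas lie behind this work. Gaffet \cite{Ga1,Ga2} discovered that flows with $\gamma=3$ and entropy distributions of this type are integrable; they are related to the Tzitz\'eica equation \cite{RS}. Our interior identities should be viewed as part of that structure, although we derive them directly. Also, $f$ and $g$ are analogous to the quantity $1-3u_{xx}$ for the scalar model $(u_t+uu_x)_x=u$. Its sign was related to wave breaking by Grimshaw, Helfrich and Johnson \cite{GHJ}, and to global existence by Grimshaw and Pelinovsky \cite{GP}. What we add is that, for the full Euler equations, the structure survives reflection at a rigid wall and controls the density, together with the stability and finite-time blowup arguments.

The restrictions on $\gamma$ and $S$ are essential to our method, and we make no claim for other exponents or for general profiles. We also do not know whether Assumption 2 can be dropped from Theorem \ref{T-sing}(b). The results do carry over to the pressure laws $p=\frac13Q^{-4}(\tau-\tau_0(x))^{-3}-p_\infty$, because \eqref{euler} involves $\tau$ and $p$ only through $\tau_t$ and $p_x$ in the smooth case. For any $\gamma>1$, such a law can be chosen to agree with the polytropic law to second order in $\tau$ at a given rest state. Assumption 1 then says that $c^{3/2}$ is a quadratic polynomial in $x$ at that state.

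Section 2 sets up the coordinates, and Section 3 proves Theorem \ref{T-ode}. Section 4 treats global existence and stability. Section 5 treats singularity formation.

\section{Equations and Coordinates}
For fixed $S(x)$, the first two equations of \eqref{euler} form a strictly hyperbolic system for which the walls are non-characteristic. We use the classical local theory \cite{LY} in the following form. Smooth data have a unique smooth solution on a maximal time interval. It is $C^\infty$ if the data are $C^\infty$ and compatible to all orders. It can be continued as long as $\rho$, $\tau$, $u_x$ and $\tau_x$ remain bounded. Negative times are covered by the symmetry $(t,u)\mapsto(-t,-u)$.

The length $\int\tau\,dx$ and the energy $\int(\frac12u^2+\frac16Q^{-4}\tau^{-2})\,dx$ are conserved. If $\tau_x$ is bounded, the first of these bounds $\tau$ from above and the second bounds it away from zero. Hence \emph{at a finite breakdown time, $|u_x|+|\tau_x|$ is unbounded}. For a rest state $(\bar\tau,0)$ with pressure $\bar p$, the relative energy
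\begin{equation}\label{rel}
\mathcal R=\int_0^L\Big(\tfrac12u^2+e(\tau,x)-e(\bar\tau,x)+\bar p\,(\tau-\bar\tau)\Big)dx
\end{equation}
is conserved too. While $\tau$ lies between positive constants, $\mathcal R$ is comparable to $\|(\tau-\bar\tau,u)\|_{L^2}^2$.

Introduce
\[
\eta=\int_0^x\frac{dx'}{Q(x')}\in[0,\ell],\qquad w=\rho u_x=\frac{\tau_t}{\tau}.
\]
Then $\partial_\eta=Q\partial_x$ and $\partial_\pm=\partial_t\pm\psi\partial_\eta$. We have
\begin{equation}\label{thermo}
\rho=Q^{3/2}\psi^{1/2},\qquad p=\tfrac13Q^{1/2}\psi^{3/2},\qquad \psi=Q^{-1/3}\theta^2,
\end{equation}
and
\begin{equation}\label{basic}
\psi_t=-2w\psi,\qquad y+q=2w,\qquad y-q=\psi_\eta,\qquad \pp\psi=-2q\psi .
\end{equation}
From \eqref{fg} and \eqref{basic},
\begin{equation}\label{sumdiff}
g-f=2w_\eta,\qquad f+g=\tfrac43k\psi-\psi_{\eta\eta}.
\end{equation}
Substituting $\psi=Q^{-1/3}\theta^2$ gives
\begin{equation}\label{sumtheta}
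f+g=\tfrac19QQ_{xx}\psi-Q^{4/3}\big(Q^{1/3}(\theta^2)_x\big)_x .
\end{equation}
At a wall $p_x=-u_t=0$, and so
\begin{equation}\label{robin}
\psi_\eta=b_0\psi\ \text{ at }\eta=0,\qquad \psi_\eta=b_1\psi\ \text{ at }\eta=\ell,
\end{equation}
where $b_0=-\frac13Q_x(0)$ and $b_1=-\frac13Q_x(L)$.

The next lemma is the case $\gamma=3$ of the Riccati equations in \cite{Chen}.

\begin{lemma}
Smooth solutions satisfy
\begin{equation}\label{ric}
\pp y=k\psi^2-y^2,\qquad \pn q=k\psi^2-q^2 .
\end{equation}
\end{lemma}

\begin{proof}
For any function $h$, one has $Q^{3/2}(Q^{1/2}h)_{xx}=h_{\eta\eta}-3kh$. Since $\tau_{tt}=-p_{xx}$, \eqref{thermo} yields
\[
w_t+w^2=-\rho p_{xx}=-\tfrac12\psi\psi_{\eta\eta}-\tfrac14\psi_\eta^2+k\psi^2 .
\]
As $y=w+\frac12\psi_\eta$, we obtain
\[
\pp y=w_t+\psi w_\eta-(w\psi)_\eta+\tfrac12\psi\psi_{\eta\eta}=k\psi^2-(w+\tfrac12\psi_\eta)^2 .
\]
The reflection $(x,u)\mapsto(-x,-u)$ exchanges $y$ with $q$ and $\pp$ with $\pn$. This gives the second equation.
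\end{proof}

\section{``ODEs'' for the Second Derivatives}
\subsection{Proof of Theorem \ref{T-ode}}
\begin{proof}
We differentiate \eqref{ric} in $\eta$ and use $\psi_\eta=y-q$:
\[
\pp y_\eta=2k\psi(y-q)+k_\eta\psi^2-(3y-q)y_\eta .
\]
This is legitimate for $C^2$ solutions. Indeed, the right side of \eqref{ric} is $C^1$, so its integral along a characteristic can be differentiated with respect to the starting point. By \eqref{basic},
\[
\pp(\tfrac23k\psi)=-\tfrac43k\psi q+\tfrac23k_\eta\psi^2 .
\]
Subtracting, we get
\[
\pp f=(q-3y)\big(\tfrac23k\psi-y_\eta\big)-\tfrac13k_\eta\psi^2 .
\]
Since $k_\eta=-\frac16Q^2Q_{xxx}$ and $c=Q\psi$, this is the first equation of \eqref{odefg}. The second follows by reflection.

By \eqref{robin}, $(\ln\psi)_\eta$ is constant in time at each wall. There, $f-g=-2w_\eta=(\ln\psi)_{\eta t}=0$.
\end{proof}

\subsection{Reflected characteristics}
In the rest of the paper Assumption 1 holds, so $k$ is a constant. It is convenient to unfold the tube to the circle $\TT=\mathbb R/2\ell\mathbb Z$. We extend $Q$ and $\tau$ evenly and $u$ oddly in $\eta$. On $[-\ell,0]$ this is the reflected solution, which has the same $k$ and $Q_{xx}$. All the interior identities therefore hold away from the walls $\eta=0,\ell$. With the notation $\check h(t,\eta)=h(t,-\eta)$, we have $q=\check y$ and $g=\check f$. By Theorem \ref{T-ode}, $f$ is continuous on $\TT$, while $y$ may jump at the walls.

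Define $X(t,\xi)$ by $X_t=\psi(t,X)$ and $X(0,\xi)=\xi$. These curves represent the characteristics of both families, continued by reflection. The speed $\psi$ is positive, Lipschitz, and $C^1$ away from the walls, and each curve meets the walls finitely often in bounded time. Thus
\[
J:=X_\xi=\exp\int_0^t\psi_\eta(s,X(s,\xi))\,ds .
\]

\begin{lemma}\label{L-transport}
The quantity $fJ^3/\psi$ is constant along each curve $X(\cdot,\xi)$. In particular, the flow $X$ preserves both the sign of $f$ and the measure $|f/\psi|^{1/3}d\eta$.
\end{lemma}

\begin{proof}
The quantity is continuous at the walls. Between them, by \eqref{odefg} and \eqref{basic}, its derivative is equal to itself times $(q-3y)+3(y-q)+2q=0$.
\end{proof}

\section{Smooth Wave Propagation}
\subsection{Proof of Theorem \ref{T-global}}
\begin{proof}
By Lemma \ref{L-transport}, the solution is subcritical throughout its interval of existence. It is therefore enough to deduce \eqref{bounds} at a fixed time from $\sigma f\ge0$ and $\sigma g\ge0$.

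Let $r=\psi_\eta/\psi$ on $[0,\ell]$. By \eqref{sumdiff} and \eqref{robin},
\[
\sigma r_\eta\le\sigma\big(\tfrac43k-r^2\big),\qquad r(0)=b_0,\qquad r(\ell)=b_1 .
\]
Evaluating the constant $k$ at the two walls, we find
\[
\tfrac43k-b_0^2=-\tfrac29Q(0)Q_{xx},\qquad \tfrac43k-b_1^2=-\tfrac29Q(L)Q_{xx}.
\]
So $\sigma r_\eta<0$ at every point where $r$ equals $b_0$ or $b_1$. Thus $\sigma r$ can cross the levels $\sigma b_0$ and $\sigma b_1$ only downward. It starts at the first level and ends at the second. Consequently
\begin{equation}\label{harnack}
\sigma b_1\le\sigma r\le\sigma b_0\qquad\text{on }[0,\ell].
\end{equation}
This bounds the ratio $\max\psi/\min\psi$. Since $\int_0^LQ^{-3/2}\psi^{-1/2}dx$ is the length of the tube, $\psi$ and $\rho$ lie between positive constants. Then \eqref{harnack} bounds $\tau_x$.

Next, $|g-f|\le\sigma(f+g)$. So \eqref{sumdiff} and \eqref{robin} give
\[
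2\int_0^\ell|w_\eta|\,d\eta\le\sigma\Big(\tfrac43k\int_0^\ell\psi\,d\eta-b_1\psi(\ell)+b_0\psi(0)\Big)\le C .
\]
By \eqref{wall}, $w=\rho u_x$ vanishes somewhere. Hence $u_x$ is bounded. This proves \eqref{bounds} and global existence.

At a rest state $\sigma f=\sigma g=\frac1{18}Q|Q_{xx}|\psi>0$, by \eqref{sumdiff} and \eqref{sumtheta}. This proves (a).

For (b), let $\alpha=-\pn p/c^2=u_x+p_x/c$ and $\beta=-\pp p/c^2=u_x-p_x/c$. Since $\int(\alpha+\beta)\,dx=0$,
\[
\int_0^L(|\alpha|+|\beta|)\,dx=2\int_0^L(\alpha^-+\beta^-)\,dx .
\]
Suppose the conclusion fails. Then, by \eqref{bounds}, $u_x$ and $p_x$ tend to zero in $L^1$ along some sequence of times. Along this sequence the solution converges uniformly to the rest state with the same length. The conserved quantity \eqref{rel} is then zero, so the solution is that rest state.
\end{proof}

\subsection{A higher energy}
Suppose that the solution is $C^\infty$ in the tube and that $\sigma f>0$ on $\TT$. Set
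\[
H=(\psi/|f|)^{1/3},\qquad v=\big(\ln(H\psi^{-1/2})\big)_\eta .
\]

\begin{lemma}\label{L-energy}
The following quantity does not depend on time:
\[
\mathcal E=\int_\TT H(v^2+k)\,d\eta+2b_0H(t,0)-2b_1H(t,\ell).
\]
\end{lemma}

\begin{proof}
Away from the walls, \eqref{odefg} and \eqref{basic} give
\begin{equation}\label{Heq}
\pp H=\psi_\eta H,\qquad \pp\ln(H\psi^{-1/2})=y .
\end{equation}
Differentiating the second equation in $\eta$, we get $\pp(Hv)=Hy_\eta=H(\frac23k\psi-f)$. Hence $E=H(v^2+k)$ satisfies
\[
E_t+(\psi E)_\eta=H^{-1}\pp\big(H^2v^2+kH^2\big)=2Hv\big(\tfrac23k\psi-f\big)+2kH\psi_\eta .
\]
Because $fH=\sigma\psi H^{-2}$, we have $(fH)_\eta=-2vfH$. Also $(\psi H)_\eta=\psi Hv+\frac32H\psi_\eta$. Therefore
\[
E_t+\big(\psi E-fH-\tfrac43k\psi H\big)_\eta=0 .
\]
So $\frac d{dt}\int_\TT E\,d\eta$ is the sum of the jumps of the flux at the two walls, each taken as the right limit minus the left limit.

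The functions $f,\psi,H,H_t$ are continuous on $\TT$, so only the term $\psi Hv^2$ can jump. By \eqref{Heq} and \eqref{basic},
\[
\psi v=y-w-H_t/H=\tfrac12\psi_\eta-H_t/H .
\]
Now $\psi_\eta=\pm b_0\psi$ at $\eta=0^\pm$, and $\psi_\eta=\mp b_1\psi$ at $\eta=\ell^\pm$. The two jumps are thus $-2b_0H_t(t,0)$ and $2b_1H_t(t,\ell)$. This proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{T-stable}}
\begin{proof}
Write $U=(\tau,u)$ and $\bar U=(\bar\tau,0)$. Take data as in the theorem with $U^n(0)\to\bar U$ in $H^3$, and arbitrary times $t_n$. For large $n$ the solutions are global, by Theorem \ref{T-global}(a). We must show that $U^n(t_n)\to\bar U$ in $H^3$.

With $\phi=H^{1/2}$ and $h=2\phi_\eta-\frac12\phi\,\psi_\eta/\psi$, we have $f=\sigma\psi\phi^{-6}$ and
\begin{equation}\label{Ephi}
\mathcal E=\int_\TT(h^2+k\phi^2)\,d\eta+2b_0\phi^2(t,0)-2b_1\phi^2(t,\ell).
\end{equation}
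The conserved values $\mathcal E^n$ converge to the value $\bar{\mathcal E}$ of the rest state, and $\mathcal R^n\to0$.

Fix a closed $C^2$ ball $\mathcal N$ about $\bar U$ on which $\tau$, $\sigma f$ and $\sigma g$ have a positive lower bound. While $U^n$ stays in $\mathcal N$, \eqref{Ephi} bounds $\phi^n$, and hence $f^n$, in $H^1(\TT)$. By \eqref{sumdiff}, $U^n$ is then bounded in $H^3(0,L)$, uniformly in $n$ and $t$. Interpolation gives
\[
\|U^n-\bar U\|_{C^2}\le C\|U^n-\bar U\|_{L^2}^{1/6}\|U^n-\bar U\|_{H^3}^{5/6}\le C(\mathcal R^n)^{1/12}.
\]
So for large $n$ the solution never reaches the boundary of $\mathcal N$, and these bounds hold for all $t$.

It follows that $\phi^n(t_n)\to\bar\phi$ uniformly and $h^n(t_n)\rightharpoonup\bar h$ weakly in $L^2$. Since $\mathcal E^n\to\bar{\mathcal E}$, \eqref{Ephi} shows that $\|h^n(t_n)\|_{L^2}\to\|\bar h\|_{L^2}$. The convergence is therefore strong. Thus $f^n(t_n)\to\bar f$ in $H^1(\TT)$, and \eqref{sumdiff} gives $U^n(t_n)\to\bar U$ in $H^3$.
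\end{proof}

\section{Singularity Formation}
Both parts of Theorem \ref{T-sing} rest on the same conflict. Where $f\ne0$, Lemma \ref{L-transport} prevents characteristics from approaching each other unless derivatives become large. On the other hand, a region with $\sigma f<0$ distorts the characteristic flow steadily.

\subsection{Proof of Theorem \ref{T-sing}(a)}
\begin{proof}
Suppose that the solution is global and bounded in $C^2$ for $t\ge0$. By Section 2, $\psi$, $1/\psi$ and $f$ are then bounded.

At a maximum point of $\sigma\theta^2$ on $[0,L]$ we have $(\theta^2)_x=0$ and $\sigma(\theta^2)_{xx}\le0$. This is true even at a wall, since $p_x=0$ there. By \eqref{sumtheta}, $\sigma(f+g)>0$ at that point. As the data are not subcritical, $f(0,\cdot)$ takes both signs on $\TT$.

Let $P=\{f(0,\cdot)<0\}$, and let $\nu$ be the measure $|f/\psi|^{1/3}d\eta$ at $t=0$. Given $0<\varepsilon<\nu(P)/2$, choose $\chi_0\in C_c^\infty(P)$ with $0\le\chi_0\le1$ and $\nu(P\cap\{\chi_0<1\})\le\varepsilon$. Define $\chi(t,X(t,\xi))=\chi_0(\xi)$ and
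\[
\mathcal M(t)=-\int_\TT\chi_0'(\xi)\,\ln\frac{J(t,\xi)}{\psi(t,X(t,\xi))}\,d\xi .
\]
By Lemma \ref{L-transport}, $J$ has a positive lower bound on the support of $\chi_0$. Also $\int_\TT J\,d\xi=2\ell$. So $\mathcal M$ is bounded.

Along the flow, $\ln(J/\psi)$ has derivative $\psi_\eta+2q=2w$. Integrating by parts and using $2w_\eta=\check f-f$, we obtain
\[
\mathcal M'=\int_\TT\chi(\check f-f)\,d\eta=\int_\TT(\check\chi-\chi)f\,d\eta .
\]
Where $f>0$, we have $\chi=0$. Where $\chi=1$, the last integrand is nonnegative. On $\{f<0,\ \chi<1\}$ we use $|f|\le C|f/\psi|^{1/3}$ and Lemma \ref{L-transport}. Altogether,
\begin{equation}\label{Mprime}
\mathcal M'\ge\int_\TT\check\chi f^+d\eta-C\varepsilon ,
\end{equation}
with $C$ independent of $\varepsilon$.

Put $n_1=(f^+/\psi)^{1/3}$ and $n_2=\chi|f/\psi|^{1/3}$. The flow preserves the measures $n_1d\eta$ and $n_2d\eta$, and their masses have positive lower bounds independent of $\varepsilon$. Let $N_T(\xi,\xi')$ count the times $t\in[0,T]$ at which $X(t,\xi)+X(t,\xi')\in2\ell\mathbb Z$. Then $N_T\ge T\inf\psi/\ell-1$. The map from $(t,\eta)$ to the labels $(\xi,\xi')$ of the points $\eta$ and $-\eta$ has Jacobian $2\psi/(J(t,\xi)J(t,\xi'))$ in absolute value. By the area formula,
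\[
\int_0^T\!\!\int_\TT2\psi\,n_1\check n_2\,d\eta\,dt=\iint_{\TT^2}N_T\,n_1(0,\xi)\,n_2(0,\xi')\,d\xi\,d\xi'\ge c_1T
\]
for large $T$. Since $(n_1\check n_2)^3\le C\check\chi f^+$, H\"older's inequality gives $\int_0^T\!\int_\TT\check\chi f^+d\eta\,dt\ge c_2T$. The constants $c_1,c_2>0$ do not depend on $\varepsilon$. For small $\varepsilon$, \eqref{Mprime} now implies $\mathcal M(T)\to\infty$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{T-sing}(b)}\label{S-finite}
Now no bound on the solution is given. We obtain the bounds we need from the following elementary fact.

\begin{lemma}\label{L-riccati}
Let $W$ be Lipschitz on $[t-T,t+T]$, with $W'\le N^2-\frac12W^2$ almost everywhere for some $N>0$. Then $|W(t)|\le\max\{2N,4/T\}$.
\end{lemma}

\begin{proof}
If $W(t)<-\max\{2N,4/T\}$, then from time $t$ on, $W$ decreases and $(1/W)'\ge1/4$. So $1/W$ reaches zero before $t+T$, which is impossible. For the upper bound, apply this to $-W(2t-\cdot)$.
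\end{proof}

\begin{proof}[Proof of Theorem \ref{T-sing}(b)]
Suppose that the smooth solution exists for all $t\ge0$. We show that its data are subcritical; by Section 2, this suffices.

Choose the units of mass, length and time so that
\[
L=1,\qquad \min Q=1,\qquad \int_0^1\tau\,dx=\int_0^1Q^{-4/3}dx\le1 .
\]
Since $\tau=Q^{-4/3}/\theta$, at each time there is a point where $\theta=1$. Put $\mu=|Q_{xx}|>0$. For $\delta\le1$, Assumption 2 gives
\[
1\le Q\le1+\delta,\qquad |Q_x|\le\delta,\qquad \mu\le2\delta,\qquad |k|\le\delta,\qquad \tfrac12\le\ell\le1 .
\]
In this proof $C$ denotes absolute constants, and $\delta$ is small in terms of them.

\medskip\noindent
\emph{Step 1: the solution is eventually close to rest.}
Suppose that $\psi\le M$ during the time interval $[t-T,t+T]\subset[0,\infty)$, where $T=1/(\sqrt\delta M)$. We claim that at time $t$,
\begin{equation}\label{crude}
|y|,\ |q|\le5\sqrt\delta\,M,\qquad |\psi-1|\le\delta+10\sqrt\delta\,M .
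\end{equation}
Follow $y$ along a curve $X(\cdot,\xi)$ during this interval. By \eqref{robin}, it jumps by at most $\delta M/3$ at each wall. The jumps are at least $1/(2M)$ apart in time. Let $s$ be the function which starts from zero, has the same jumps, and returns linearly to zero in time $1/(2M)$ after each of them. Then $|s|\le\delta M/3$, and $|s'|\le\frac23\delta M^2$ between jumps. The function $W=y-s$ is Lipschitz, and by \eqref{ric},
\[
W'=k\psi^2-(W+s)^2-s'\le2\delta M^2-\tfrac12W^2 .
\]
Lemma \ref{L-riccati} gives $|W(t)|\le4\sqrt\delta M$. This proves the bound for $y$, and so for $q=\check y$. The bound for $\psi$ follows by integrating $\psi_\eta=y-q$ from a point where $\theta=1$.

Suppose that $\psi$ is unbounded. For large $n$, let $t_n$ be the first time at which $\max\psi=2^n$. Since the solution is global, $t_n\to\infty$. So $t_{n+1}-t_n\ge2^{-n-1}/\sqrt\delta$ for infinitely many $n$. For such $n$, \eqref{crude} applies with $t=t_n$ and $M=2^{n+1}$. It gives $2^n\le1+\delta+20\sqrt\delta\,2^n$, which is false for large $n$.

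Thus $M_\infty=\limsup_{t\to\infty}\max\psi$ is finite. Using \eqref{crude} with $M\downarrow M_\infty$, we get $M_\infty\le1+\delta+10\sqrt\delta M_\infty$, and hence $M_\infty<2$. Using it once more with $M=2$, we conclude that
\begin{equation}\label{near}
|y|+|q|+|\psi-1|+|\theta-1|\le C\sqrt\delta\qquad\text{for all large }t .
\end{equation}

\medskip\noindent
\emph{Step 2: the gradients are eventually of order $\mu$.}
Define
\[
A=-\pn\ln\theta=y+\tfrac16Q_x\psi,\qquad B=-\pp\ln\theta=q-\tfrac16Q_x\psi .
\]
They agree at the walls, so $A$ and $B=\check A$ are continuous on $\TT$. Substitution in \eqref{ric}, \eqref{fg} and \eqref{euler} gives
\begin{align}
\pp A&=-A^2+\tfrac13Q_x\psi(A-B),\qquad \pp u=Q^{-2/3}\theta B,\label{Aode}\\
A_\eta&=-f+\tfrac1{18}QQ_{xx}\psi+\tfrac16Q_x(A-B).\label{Aeta}
\end{align}
We remove the terms of \eqref{Aode} which are linear in $A$ and $B$ by passing to
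\[
Y=Q^{-1/3}A+\tfrac13Q_x\theta u .
\]
This function is continuous on $\TT$, because $u=0$ at the walls. From \eqref{Aode}, $\pp\theta=-\theta B$ and $\pp Q^{-1/3}=-\frac13Q^{-1/3}Q_x\psi$, we find
\begin{equation}\label{Yode}
\pp Y=-Q^{-1/3}A^2+\tfrac13\theta u\,(Q_{xx}c-Q_xB).
\end{equation}

Let $\kappa=\limsup_{t\to\infty}\max_\TT|A|$, which is finite by \eqref{near}, and let $\kappa'>\kappa$. Since $u_x=\frac12\tau(A+B)$ and $\int\tau\,dx\le1$, we have $|u|\le\kappa'$ for large $t$. For such $t$, $|Y-Q^{-1/3}A|\le C\delta\kappa'$, and \eqref{Yode} yields
\[
\pp Y\le C(\delta\kappa'^2+\mu\kappa')-\tfrac12Y^2 .
\]
Apply Lemma \ref{L-riccati} with $T=t/2$. Letting $t\to\infty$ and then $\kappa'\downarrow\kappa$, we obtain $\kappa^2\le C(\delta\kappa^2+\mu\kappa)$. Therefore $\kappa\le C\mu$.

For large $t$, the last term of \eqref{Aeta} is thus at most $C\delta\mu$ in absolute value. The middle term has the sign $\sigma$ and is at least $\mu/36$ in absolute value. So there is $t_0$ such that, for $t\ge t_0$,
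\begin{equation}\label{mono}
\sigma A_\eta\ge-\sigma f,\qquad |A|\le\tfrac12,\qquad \tfrac12\le\psi,\theta\le2 .
\end{equation}

\medskip\noindent
\emph{Step 3: no interval has the wrong sign.}
We compare Jacobians along two characteristics, as \cite{GHJ} does for the scalar model. Suppose that $\sigma f(0,\cdot)<0$ on an interval $[\xi_0,\xi_0+2d]\subset\TT$ with $d>0$. By Lemma \ref{L-transport}, there is $c_3>0$ such that $-\sigma f\ge c_3J^{-3}$ on the characteristics from this interval, for all $t\ge t_0$.

For $\xi\in[\xi_0,\xi_0+d]$ put
\[
\lambda(t,\xi)=\int_\xi^{\xi+d}J(t,\xi')\,d\xi'\le2,\qquad
D(t,\xi)=\sigma\big[A(t,X(t,\xi+d))-A(t,X(t,\xi))\big].
\]
By \eqref{mono} and Jensen's inequality,
\[
1\ge D\ge c_3\int_\xi^{\xi+d}J^{-2}d\xi'\ge c_3d^3\lambda^{-2}.
\]
Hence, for $t\ge t_0$,
\begin{equation}\label{lam}
(c_3d^3)^{1/2}\le\lambda\le2,\qquad D\ge c_3d^3/4 .
\end{equation}

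Let $j=JQ^{1/3}/\theta$, evaluated along the flow. It is comparable to $J$ for $t\ge t_0$, and
\[
\frac d{dt}\ln j=\psi_\eta+\tfrac13Q_x\psi+B=A .
\]
So $\sigma\ln\big(j(t,\xi+d)/j(t,\xi)\big)$ has time derivative $D$. By \eqref{lam}, $\big(J(t,\xi+d)/J(t,\xi)\big)^\sigma\to\infty$ uniformly for $\xi\in[\xi_0,\xi_0+d]$. Integrating the resulting comparison of the two Jacobians in $\xi$, we find
\[
\Big(\frac{\lambda(t,\xi_0+d)}{\lambda(t,\xi_0)}\Big)^{\sigma}\to\infty .
\]
This contradicts the bounds on $\lambda$ in \eqref{lam}. Therefore $\sigma f(0,\cdot)\ge0$ on $\TT$, which means that the data are subcritical.
\end{proof}

Steps 1 and 2 remain valid if $Q$ is affine and satisfies Assumption 2. Then $\mu=0$, so $\kappa=0$, and \eqref{rel} shows that every global smooth solution is a rest state. For constant $Q$ this is the conclusion of Lax's theorem. Among the polynomials of degree at most two which satisfy Assumption 2, shock-free sound therefore exists exactly when $Q_{xx}\ne0$.

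\end{document}
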